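# A short proof of multidimensional Gauss reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpenkov classified integer conjugacy classes of matrices by Klein–Voronoi continued fractions and their periods. He identified the periods with the integer centralizer and obtained all reduced Hessenberg matrices from vertices of the continued fraction. We derive these results from two short convexity lemmas and one triangular matrix. The new step recovers the eigenvectors from the continued fraction: the rays that miss it give the invariant subspaces, and a round hole in a plane section gives each complex eigenline.

## 1. The theorem

Let $n\ge2$. Conjugacy means conjugacy under $GL(n,\mathbb Z)$. Call $A\in GL(n,\mathbb Z)$ *regular* if its eigenvalues are distinct. Its *Dirichlet group* $\Xi(A)$ is its centralizer in $GL(n,\mathbb Z)$. The definitions below are those of [K], written in coordinates; Section 4 comments on two conventions.

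**Continued fractions.** An *eigenform* of $A$ is a nonzero linear map $z:\mathbb R^n\to\mathbb C$ with $z\circ A=\lambda z$. For regular $A$, choose real eigenforms $z_1,\dots,z_k$ for the real eigenvalues. Choose eigenforms $z_{k+1},\dots,z_m$, one for each pair of nonreal conjugate eigenvalues. These forms identify $\mathbb R^n$ with $\mathbb R^k\times\mathbb C^{m-k}$. Put $d_i=1$ for $i\le k$ and $d_i=2$ for $i>k$, and let
$$\rho(x)=(|z_1(x)|,\dots,|z_m(x)|).$$

The hyperplanes $\ker z_1,\dots,\ker z_k$ are the *walls*. The $2^k$ components of their complement are the *chambers*. For a chamber $C$ put
$$K_C=\operatorname{conv}\rho\big(C\cap\mathbb Z^n\setminus\{0\}\big)\subset\mathbb R^m .$$
The *sail* of $C$ is $C\cap\rho^{-1}(\partial K_C)$. The *Klein–Voronoi continued fraction* $P_A$ is the union of the sails. A *period* of $P_A$ is the restriction to $P_A$ of an element of $\Xi(B)$, where $B$ is any regular matrix with $P_B=P_A$.

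Faces of $\overline{K_C}$ lift under $\rho$ to *orbit-faces* of the sail. In particular, if a supporting hyperplane meets $\overline{K_C}$ in a single point $p$, then $C\cap\rho^{-1}(p)$ is an *orbit-vertex*. A *fundamental domain* consists of one open orbit-face from each $\Xi(A)$-orbit. We use only that it contains a $\Xi(A)$-translate of every orbit-vertex.

**Reduced matrices.** An integer matrix $H=(h_{ij})$ is *perfect* (Hessenberg) if $h_{ij}=0$ for $i>j+1$ and $0\le h_{ij}<h_{j+1,j}$ for $i\le j<n$. Its *complexity* is
$$\varsigma(H)=\prod_{j<n}h_{j+1,j}^{\,n-j}.$$
It is *reduced* if it has the least complexity among the perfect matrices conjugate to it.

The *Markoff–Davenport characteristic* of $A$ is
$$\Delta(x)=|\det(x,Ax,\dots,A^{n-1}x)|.$$
In a complex eigenbasis this matrix is a diagonal matrix times a Vandermonde matrix. Hence
$$\Delta(x)=c\prod_{i=1}^m|z_i(x)|^{d_i}\qquad\text{for some }c>0. \tag{1}$$
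Call $x\in\mathbb R^n$ *cyclic* if $\Delta(x)>0$. Let $\mu$ be the least positive value of $\Delta$ on $\mathbb Z^n$. Call $v\in\mathbb Z^n$ *minimal* if $\Delta(v)=\mu$.

Two parts of the theorem use the condition
$$\text{every nonzero integer point of a chamber is cyclic.}\tag{$*$}$$
It holds if the characteristic polynomial $\chi$ of $A$ is irreducible over $\mathbb Q$. It also holds if every irreducible factor of $\chi$ has a real root. Indeed, a noncyclic integer vector $x$ satisfies $g(A)x=0$ for a proper divisor $g\in\mathbb Q[t]$ of $\chi$. So the eigenforms belonging to the roots of $\chi/g$ vanish at $x$. In the first case $x=0$, and in the second $x$ lies on a wall.

**Theorem.** *Let $A,B\in GL(n,\mathbb Z)$ be regular.*

**(I) Complete invariant.** *$A$ and $B$ are conjugate if and only if their continued fractions, with the periods $A|_{P_A}$ and $B|_{P_B}$, are integer congruent. This means that some $X\in GL(n,\mathbb Z)$ satisfies $XP_A=P_B$ and $XAx=BXx$ for all $x\in P_A$.*

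**(II) Periods.** *If $A$ satisfies $(*)$, then $P_A=P_B$ if and only if $AB=BA$. In that case restriction identifies $\Xi(A)$ with the set of periods of $P_A$.*

**(III) Reduced matrices.** *Each primitive cyclic $v\in\mathbb Z^n$ is the first vector of exactly one basis of $\mathbb Z^n$ in which the matrix of $A$ is perfect. This matrix, denoted $(A|v)$, is reduced if and only if $v$ is minimal. The class of $A$ contains at least one reduced matrix, and only finitely many.*

**(IV) Vertices.** *If $A$ satisfies $(*)$ and $U$ is a fundamental domain of $P_A$, then every reduced matrix conjugate to $A$ equals $(A|v)$ for some $v$ on an orbit-vertex in $U$.*

## 2. Previous work and what is new

The theorem is due to Karpenkov [K]; see also his monograph [K3]. All numbering and comparisons here refer to the arXiv version of [K]. Part (I) is Theorem 2.23 there. For irreducible characteristic polynomials, part (II) is Theorem 2.25 with Proposition 2.26, and parts (III) and (IV) are Theorems 1.8, 1.9 and 3.6. Theorem 3.6 is stated for all regular matrices in $SL(n,\mathbb Z)$, but its proof assumes irreducibility. Section 4 shows that the wider statement is false and repairs it.

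I know of no independent proof. In the totally real irreducible case, German and Tlyustangelov [GT, §3] note by continuity that symmetries of the continued fraction permute the eigenlines. The classification by ideal classes [LM] and the algorithms for the conjugacy problem [G, EHO] do not concern sails.

The proof below differs from that of [K] as follows.

- **The main simplification is in (II).** Like [K], we find the invariant subspaces first and their complex structures second. The argument in [K] has four steps: an asymptotic description of the sails, asserted without proof; an identification of certain sections with tori; a comparison of two norm forms; and a matrix calculation. The second step fails when $k=0$ and $n\ge4$, since the section is then the whole sail. We replace all four steps by Lemma 1 and a disc argument. We also drop the assumption that $B$ is irreducible, which the definition of a period does not supply.
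- **In (I)** the final deduction is the same as in [K]. The fact that $P_A$ spans $\mathbb R^n$, taken as clear there, also follows from Lemma 1.
- **In (III)** the basis is Karpenkov's. One triangular matrix replaces both his induction for the complexity and his expansion of the characteristic polynomial. This is the classical Krylov matrix, used for $n=3$ in [K2].
- **In (IV)** the argument in [K] treats $\prod y_i^{d_i}$ as a convex function, which it is not for $m\ge2$. The arithmetic–geometric mean inequality, in its standard role from the geometry of numbers, gives an explicit supporting hyperplane instead.

We do not use Dirichlet's unit theorem, Minkowski's theorem or the polyhedral structure of sails. The only fact we quote is that a convex subset of $\mathbb R^m$ has the same interior as its closure [R, Theorem 6.3].

## 3. Proof

A different choice of the $z_i$ only rescales and permutes the coordinates of $\rho$. So $P_A$ depends only on the set of eigenforms of $A$. For $X\in GL(n,\mathbb Z)$, the forms $z_i\circ X^{-1}$ are eigenforms of $XAX^{-1}$. Hence
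$$P_{XAX^{-1}}=XP_A, \tag{2}$$
and $X$ carries orbit-vertices to orbit-vertices.

### Two lemmas

**Lemma 1.** *For every regular $A$ and every cyclic $x\in\mathbb R^n$, the ray $\mathbb R_{>0}\,x$ meets $P_A$.*

*Proof.* By (1), $x$ lies in a chamber $C$ and $\rho(x)\in\mathbb R^m_{>0}$. The convex cone $\Gamma=\bigcup_{t>0}tK_C$ contains $\rho(q)$ for every nonzero rational $q\in C$. Its closure therefore contains the open orthant $\mathbb R^m_{>0}$, and by convexity so does $\Gamma$.

Thus the ray through $\rho(x)$ meets $K_C$. It starts outside $K_C$, because the norm $\sum|z_i|$ has a positive lower bound on $\mathbb Z^n\setminus\{0\}$, and so $\sum y_i$ has the same lower bound on $K_C$. Hence $t\rho(x)\in\partial K_C$ for some $t>0$, and $tx\in P_A$. ∎

**Lemma 2.** *If $A$ satisfies $(*)$, then $\Delta\ge\mu$ on $P_A$, and every minimal vector lies on an orbit-vertex.*

*Proof.* Put $f(y)=c\prod y_i^{d_i}$, so that $\Delta=f\circ\rho$. The set
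$$D=\{y\in\mathbb R^m_{\ge0}: f(y)\ge\mu\}$$
is closed. It is convex because $\log f$ is concave. By $(*)$ it contains the points whose convex hull is $K_C$. So $\overline{K_C}\subset D$ for every chamber $C$, which proves the first claim.

Let $v$ be minimal, let $C$ be its chamber, and put $p=\rho(v)\in K_C$. For $y\in D$, the weighted arithmetic–geometric mean inequality gives
$$\sum_i\frac{d_i}{n}\,\frac{y_i}{p_i}\ \ge\ \Big(\frac{f(y)}{f(p)}\Big)^{1/n}\ \ge\ 1 .$$
The left side equals $1$ only if all the ratios $y_i/p_i$ are equal, and then $y=p$. So the hyperplane $\sum d_iy_i/p_i=n$ supports $\overline{K_C}$ and meets it only in $p$. ∎

### Proof of (I)

If $B=XAX^{-1}$, then $X$ is a congruence by (2). Conversely, the cyclic vectors form a nonempty open set, so $P_A$ spans $\mathbb R^n$ by Lemma 1. Hence $XA=BX$ on $P_A$ implies $XA=BX$. ∎

### Proof of (II)

Two regular matrices commute exactly when they have the same eigenforms. So $AB=BA$ implies $P_A=P_B$.

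Conversely, suppose $P_A=P_B=P$, and let $w_j$ be the forms chosen for $B$. Put $N_i=\ker z_i$ and $N'_j=\ker w_j$. In each of these two families, the codimensions are $1$ or $2$ and sum to $n$, and no member contains another.

*Step 1: the rays that miss $P$.* Let $Z$ be the set of $x$ such that $\mathbb R_{>0}\,x$ misses $P$. Lemmas 1 and 2 for $A$, and Lemma 1 for $B$, give
$$\bigcup_i N_i=Z\subset\bigcup_j N'_j .$$
Also, every wall of $B$ lies in $Z$, since sails lie in chambers.

A real subspace covered by finitely many subspaces lies in one of them. So $A$ and $B$ have the same walls. An $N_i$ of codimension $2$ lies in some $N'_j$ and in no wall, so it equals $N'_j$. Counting codimensions, the two families coincide. Renumber so that $N'_i=N_i$ for all $i$. For $i\le k$, this already makes $w_i$ a multiple of $z_i$.

*Step 2: the hole in a plane section.* Fix $i>k$ and let $V=\bigcap_{j\ne i}N_j$. This is a plane, and $\mathbb R^n=N_i\oplus V$. Write some point of $P$ as $h+u_0$ with $h\in N_i$ and $u_0\in V$. Put
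$$E=\{u\in V:\ h+tu\notin P\ \text{ for all }t\in[0,1]\}.$$
This set is star-shaped about $0$ and omits $u_0$. It contains a neighbourhood of $0$ in $V$, because $\Delta(h)=0$ while $\Delta\ge\mu$ on $P$.

Multiplying the coordinate $z_i$ by a complex number of modulus one, with the other coordinates fixed, preserves $P$ and $V$ and fixes $h$. So it preserves $E$. The same holds for $w_i$ in the coordinates of $B$. Therefore $\overline E$ is a disc in both coordinates:
$$\{u\in V:|z_i(u)|\le r\}=\overline E=\{u\in V:|w_i(u)|\le r'\},\qquad 0<r,r'<\infty .$$
A real-linear map of $\mathbb C$ that takes one disc centred at $0$ onto another has the form $\zeta\mapsto\alpha\zeta$ or $\zeta\mapsto\alpha\bar\zeta$. So $w_i=\alpha z_i$ or $w_i=\alpha\bar z_i$ on $V$. The same identity holds on $\mathbb R^n$, since both sides vanish on $N_i$.

Thus $A$ and $B$ have the same eigenforms, and they commute.

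Finally, $\Xi(B)=\Xi(A)$ for every such $B$, since both groups consist of the elements of $GL(n,\mathbb Z)$ that are diagonal in the common eigenbasis. So the periods are exactly the restrictions of elements of $\Xi(A)$. Restriction is injective because $P_A$ spans $\mathbb R^n$. ∎

### Proof of (III)

Let $L_j=\mathbb Z^n\cap\operatorname{span}(v,Av,\dots,A^{j-1}v)$. Then $L_1=\mathbb Zv$, $L_n=\mathbb Z^n$ and $L_{j+1}/L_j\cong\mathbb Z$. If the matrix of $A$ is perfect in a basis $b_1=v,b_2,\dots,b_n$, then $b_1,\dots,b_j$ is a basis of $L_j$ for each $j$. So it suffices to consider bases of this kind.

Suppose $b_1,\dots,b_j$ have been chosen, with $j<n$. Since $Ab_j\in L_{j+1}\setminus L_j$, exactly one generator $b+L_j$ of $L_{j+1}/L_j$ satisfies
$$Ab_j=ab+u,\qquad a\in\mathbb Z_{>0},\quad u\in L_j .$$
Replacing $b$ by $b+u'$ with $u'\in L_j$ replaces $u$ by $u-au'$. Exactly one choice puts all coordinates of $u$ in $[0,a)$, and this choice is $b_{j+1}$. This proves existence and uniqueness.

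For a perfect matrix $H$, the matrix
$$W=(e_1,He_1,\dots,H^{n-1}e_1)$$
is upper triangular with diagonal $1,\ h_{21},\ h_{21}h_{32},\ \dots$. So $\det W=\varsigma(H)$. If $H=X^{-1}AX$ with $X\in GL(n,\mathbb Z)$, then $v=Xe_1$ is primitive and $XW=(v,Av,\dots,A^{n-1}v)$. Hence
$$\Delta(v)=\varsigma(H)>0\qquad\text{and}\qquad H=(A|v).$$
Minimal vectors are primitive, because $\Delta$ is homogeneous. So the reduced conjugates of $A$ are exactly the matrices $(A|v)$ with $v$ minimal. In particular, one exists.

If $\varsigma(H)=\mu$, the entries of the first $n-1$ columns of $H$ lie in $\{0,\dots,\mu\}$. These columns determine $W$. By Cayley–Hamilton, $H=WFW^{-1}$, where $F$ is the companion matrix of $\chi$. So there are only finitely many such $H$. ∎

### Proof of (IV)

We have just seen that a reduced conjugate of $A$ equals $(A|v)$ with $v$ minimal. By Lemma 2, $v$ lies on an orbit-vertex. Some $G\in\Xi(A)$ moves this orbit-vertex into $U$. Since $G$ commutes with $A$, the matrix of $A$ is the same in the bases $(b_j)$ and $(Gb_j)$. So $(A|v)=(A|Gv)$. ∎

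## 4. Hypotheses and conventions

Nothing in this section is used in the proof.

**Parts (II) and (IV) fail for general regular matrices.** Let
$$R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.$$
These represent multiplication by $\sqrt{-1}$ on the Gaussian integers and by a primitive cube root of unity on the Eisenstein integers.

The matrix $\operatorname{diag}(R,S)\in SL(4,\mathbb Z)$ is regular and has one chamber. Nonzero Gaussian and Eisenstein integers have modulus at least $1$, and $\rho(\mathbb Z^4)$ contains $(j,0)$ and $(0,j)$ for all integers $j\ge1$. Hence
$$K_C=\{y\in\mathbb R^2_{\ge0}:y_1+y_2\ge1\}.$$
A cyclic integer vector has $y_1,y_2\ge1$, so none lies on the sail. Reduced matrices exist by (III), but none comes from a point of the sail. Thus Theorem 3.6(i) of [K] needs more than distinct eigenvalues.

For (II), the matrices $\operatorname{diag}(1,R)$ and $\operatorname{diag}(1,S)$ do not commute. Both have $K_C=[1,\infty)\times[0,\infty)$ for each chamber. So both have the continued fraction
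$$\{x:|x_1|=1\}\ \cup\ \{(t,0,0):|t|\ge1\}.$$

**A repair.** Define $K_C$ using only the *cyclic* integer points of $C$. This changes nothing when $(*)$ holds. With this definition, all four parts hold for all regular matrices, by the same proof. Indeed, cyclicity depends only on the eigenforms, by (1). Lemma 1 survives because rational cyclic vectors are dense. Condition $(*)$ was used only to obtain $K_C\subset D$, which now holds by definition.

**Sails.** Definition 2.17 of [K] omits the word "boundary". Example 2.20 and the proof of Theorem 3.6 there show that it is intended.

Our restriction of a sail to its open chamber loses no points, because $y_i>0$ on $\overline{K_C}$ for $i\le k$. Under $(*)$ this follows from $\overline{K_C}\subset D$. In general, let $q$ be the irreducible factor of $\chi$ belonging to $z_i$, and project $\mathbb Z^n$ to $\ker q(A)$ along the invariant complement. The image is a lattice on which $A$ has characteristic polynomial $q$, and integer points of $C$ have nonzero images. The argument of Lemma 2 then bounds $\prod y_j^{d_j}$ away from zero on $\overline{K_C}$, where $j$ runs over the forms belonging to $q$. This product includes $y_i$.

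**Periods.** Read literally, Definition 2.21 of [K] admits only the maps $B|_P$ with $B$ regular and $P_B=P$. These do not form a group, since the identity is not regular. The surrounding text and the proof of Theorem 2.25 count all elements of $\Xi(B)$, as we do. Under the literal definition, (II) says that the periods of $P_A$ are exactly the regular elements of $\Xi(A)$. Part (I) is the same under either reading.
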